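# Colour-pointed partition posets: shellability over every graph and the structure of their homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcroix-Oger computed the Betti numbers and homology characters of the semi-pointed partition posets. These are the posets attached to colourings in which at most one colour is repeated. We extend her formulas to all colourings and identify the homology modules. The homology of the augmented poset is free over the integral group ring of the Young subgroup. The homology of a maximal interval is a sum of Lie modules indexed by forests. We also prove EL-shellability when the blocks are required to be connected in an arbitrary graph. The same labelling proves an $e$-positivity conjecture of González D'León and Wachs.

## 1. Introduction

### The posets

Let $G$ be a connected graph on $V=\{1,\dots,n\}$, with $n\ge2$. Let $c:V\to C$ be a surjection, called a colouring; it need not be proper. Put $m_a=|c^{-1}(a)|$.

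An element $\pi$ of $P(G,c)$ is a partition of $V$ into blocks inducing connected subgraphs, together with a colour $\pi(B)\in c(B)$ for each block $B$. We set $\pi\le\rho$ if every block $Y$ of $\rho$ is a union of blocks of $\pi$, at least one of which has colour $\rho(Y)$.

The minimum $\hat0$ is the partition into singletons. The maximal elements are the one-block partitions $V^a$ of colour $a\in C$. Adjoining a maximum $\hat1$ gives $\widehat P(G,c)$.

For the complete graph we write $P=P(c)$ and
$$H_a=\widetilde H_{n-3}\big((\hat0,V^a);\mathbb Z\big),\qquad H=\bigoplus_a H_a,\qquad \widehat H=\widetilde H_{n-2}\big(P\setminus\{\hat0\};\mathbb Z\big).$$
Let $\Gamma$ be the group of permutations of $V$ that permute the colour classes. It acts on $P$. Let $\Gamma_a$ be the stabiliser of the class $c^{-1}(a)$, and let $\mathfrak S_c=\prod_a\mathfrak S_{m_a}$ be the subgroup preserving every class.

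We write $|\pi|$ for the number of blocks, $(x)_m=x(x-1)\cdots(x-m+1)$, and $\mu_{\mathbb N}$ for the arithmetic Möbius function.

### Previous results

* With one colour, $P$ is the partition lattice. Its homology is the sign-twisted Lie representation, by work of Hanlon, Stanley, Klyachko and Joyal; see [W].
* With $n$ colours, $P$ is the pointed partition poset. Its homology was computed by Chapoton and Vallette [CV]. González D'León, Hallam and Quiceno found EL-labellings [GHQ]. The module $\widehat H$ was studied by Delcroix-Oger and Dupont [DD] and described operadically by Laubie [L].
* With $p$ singleton classes and one further class of size $\ell$, $P$ is the order dual of the semi-pointed partition poset. The last colour means "unpointed". The main theorem of [DO] states, with $n=p+\ell$, that the pointed maximal intervals together, the augmented poset, and all maximal intervals together have homology of respective ranks
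$$\frac{(n-1)!}{(p-1)!}\,n^{p-1},\qquad \frac{(n-1)!}{(p-1)!}\,(n-1)^{p-1},\qquad \frac{(n-1)!}{p!}\,n^{p}.\tag{1}$$
That paper also computes the characters.
* González D'León and Wachs [GW2] studied the related multiweighted bond posets. They proved EL-shellability and $e$-positivity for chordal graphs, and conjectured $e$-positivity for all graphs.

There is a gap in the derivation of (1). In §2.2 of the arXiv version of [DO], concentration of the homology in top degree is deduced from total semimodularity, and this property fails. Take $p=\ell=2$, with $1,2$ pointable, and consider the interval below the unpointed block $\{1,2,3,4\}$. It contains the atoms
$$\{\mathbf1,3\}\{\mathbf2\}\{4\}\quad\text{and}\quad\{\mathbf1\}\{\mathbf2,4\}\{3\},$$
where bold marks the pointed elements. Their only common cover in $P$ is $\{\mathbf1,3\}\{\mathbf2,4\}$. It has no unpointed block, so it lies outside the interval. Theorem A closes this gap.

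### New results

**Theorem A.** For every connected graph $G$ and every colouring $c$, the poset $\widehat P(G,c)$ is graded and EL-shellable. In particular, each open interval is homotopy equivalent to a wedge of spheres of top dimension.

Theorems B, C and D concern the complete graph and an arbitrary colouring.

**Theorem B.** We have
$$\sum_{\pi\in P}\mu(\hat0,\pi)\,t^{|\pi|-1}=\frac{(-1)^{n-1}}{n-t}\prod_{b\in C}(n-t)_{m_b}.$$
The same sum over $[\hat0,V^a]$ is obtained by replacing the factor $(n-t)_{m_a}$ with $(n-t)_{m_a}-(n-1)_{m_a}$. Consequently
$$\operatorname{rk}H_a=\frac{m_a}{n^2}\prod_b(n)_{m_b},\qquad \operatorname{rk}\widehat H=\frac1{n-1}\prod_b(n-1)_{m_b},\qquad \operatorname{rk}H=\frac1n\prod_b(n)_{m_b}.$$

Class sizes $(1^p,\ell)$ give (1). The next theorem identifies the modules behind these numbers.

Call a rooted tree *rainbow* if the children of each vertex have distinct colours. Let $\mathcal F_a$ be the set of forests of rainbow trees on $V$ in which every root has colour $a$ and no child of a root has colour $a$. For a finite set $R$, let $\operatorname{Lie}(R)$ be the multilinear part of the free Lie algebra on $R$ over $\mathbb Q$.

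**Theorem C.**

1. $\widehat H$ is a free $\mathbb Z[\mathfrak S_c]$-module of rank $\displaystyle\frac1{n-1}\prod_a\binom{n-1}{m_a}$.
2. As $\mathbb Q[\Gamma_a]$-modules,
$$H_a\otimes\mathbb Q\otimes\operatorname{sgn}\;\cong\;\bigoplus_{F\in\mathcal F_a}\operatorname{Lie}(\text{roots of }F).$$
3. Let $X$ be the set of maps $V\to\mathbb Z/n$ that are injective on each colour class. Let $\mathbb Z/n$ act on $X$ by translation, and let $\zeta$ be a faithful character of $\mathbb Z/n$. As an $\mathfrak S_c$-module, $H\otimes\mathbb C\otimes\operatorname{sgn}$ is isomorphic to the $\zeta$-isotypic part of $\mathbb C[X]$.

For two colours, the rank in part 1 is a Narayana number. For a pointed interval of the semi-pointed poset, part 2 gives a permutation module: its basis consists of the trees with prescribed root in which each vertex has at most one unpointable child. For one colour, part 3 is Klyachko's theorem on the Lie representation [R, Ch. 8].

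For $\sigma\in\Gamma$, let $P^\sigma$ be the fixed subposet and put
$$\chi_\sigma(t)=\sum_{\pi\in P^\sigma}\mu_{P^\sigma}(\hat0,\pi)\,t^{|\pi|}.$$
Theorem A and the Hopf trace formula [W, §2.3] give
$$\mu_{\widehat P^\sigma}(\hat0,\pi)=(-1)^r\operatorname{tr}\big(\sigma\mid\widetilde H_{r-2}(\hat0,\pi)\big)\tag{2}$$
for each fixed $\pi\in\widehat P$ of rank $r\ge1$. Thus $\chi_\sigma$ records the character of all the Whitney homology. In particular,
$$\operatorname{tr}(\sigma\mid H)=(-1)^{n-1}[t]\chi_\sigma(t),\qquad\operatorname{tr}(\sigma\mid\widehat H)=(-1)^{n-1}\chi_\sigma(1).$$

For an orbit $O$ of $\sigma$ on $C$, let $m_{O,k}$ be the number of $k$-cycles of $\sigma$ whose colours lie in $O$. This is zero unless $|O|$ divides $k$. Let $N_{O,k}$ be the number of cycles of length $k/|O|$ of $\sigma^{|O|}$ on the whole of $V$. Put $g_d(t)=\frac1d\sum_{r\mid d}\mu_{\mathbb N}(r)t^{d/r}$.

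**Theorem D.** For every $\sigma\in\Gamma$, with $\eta_{O,k}=N_{O,k}-g_{k/|O|}(t^{|O|})$,
$$\chi_\sigma(t)=(-1)^{\operatorname{cyc}\sigma}\prod_k\left[\Big(1-\sum_O\frac{|O|\,m_{O,k}}{\eta_{O,k}}\Big)\prod_O\Big(\frac k{|O|}\Big)^{m_{O,k}}(\eta_{O,k})_{m_{O,k}}\right].\tag{3}$$
Here $\operatorname{cyc}\sigma$ is the number of cycles of $\sigma$, and only pairs with $m_{O,k}>0$ occur.

In the semi-pointed case, $\chi_\sigma(t)/t$ is the character in [DO, §3.3], with the factors $\alpha_m-g_{m,t}$ printed there corrected to $\alpha_m-t^m$.

Finally, let $W_k(G)$ be the multiweighted bond poset. Its elements are partitions into connected blocks, where each block $B$ carries a vector $\nu(B)\in\mathbb Z_{\ge0}^k$ with sum $|B|-1$. Here $\pi\le\rho$ if each block $Y$ of $\rho$ is a union of blocks $B_j$ of $\pi$ and $\nu(Y)\ge\sum_j\nu(B_j)$ coordinatewise. The *Möbius symmetric function* $M_G$ is determined by
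$$M_G(x_1,\dots,x_k)=\sum_\nu\mu_{W_k(G)}(\hat0,V^\nu)\,x^\nu\qquad(k\ge1).$$
It is multiplicative over connected components.

**Theorem E** (conjectured in [GW2]). For every graph $G$ with $n$ vertices and $r$ components, $(-1)^{n-r}M_G$ is a nonnegative integer combination of products of elementary symmetric functions.

To my knowledge these results are new outside the cases credited above. Theorems A and C are new already for the semi-pointed posets with $p\ge1$ and $\ell\ge2$.

## 2. A shortest-path labelling

An *EL-labelling* labels the cover relations by elements of a poset, so that each interval has exactly one maximal chain with weakly increasing labels, and this chain lexicographically precedes all others. We use two standard facts for graded posets [BW, §5]. Such a labelling makes every open interval shellable. Also, $\mu(\pi,\rho)$ equals $(-1)^{\operatorname{rk}\rho-\operatorname{rk}\pi}$ times the number of *ascent-free* maximal chains of $[\pi,\rho]$, meaning chains in which no label is $\le$ the next.

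Our labels follow the pattern $(\min A,\min B,u)$ of [GW1] and [GHQ]. The new ingredient is to replace $\min B$ by a distance. Increasing chains then follow Dijkstra's algorithm, and no chordality is needed.

We treat $P(G,c)$ and $W_k(G)$ together.

### Covers and their types

In both posets, the covers are exactly the merges of two adjacent blocks. Indeed, let $\pi<\rho$, and let $Y$ be a block of $\rho$ that contains several blocks $B_j$ of $\pi$.

* In $P(G,c)$, merge a block $B_j$ of colour $\rho(Y)$ with an adjacent block inside $Y$, keeping that colour.
* In $W_k(G)$, merge any two adjacent blocks inside $Y$. Add to the sum of their weights a unit vector that is at most $\nu(Y)-\sum_j\nu(B_j)$.

In each case the result is $\le\rho$. So both posets are graded by $n-|\pi|$.

Consider a cover that merges $A$ and $B$, where $\min A<\min B$. Define its *type* $u$ as follows.

* In $P(G,c)$, put $u=1$ if the new block has the colour of $B$, and $u=2$ otherwise.
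* In $W_k(G)$, $u$ is the index of the unit vector $\nu(A\cup B)-\nu(A)-\nu(B)$.

A cover of a given element is determined by $A$, $B$ and $u$. Type $1$ is available for any two adjacent blocks.

**Lemma 1.** Let $\pi<\rho$. Let a block $Y$ of $\rho$ be the union of blocks $B_0,\dots,B_s$ of $\pi$, where $s\ge1$, $\min Y\in B_0$, and every $B_0\cup\dots\cup B_j$ is connected.

1. There is exactly one way to merge $B_1,\dots,B_s$ successively into $B_0$, with types $u_1\le\dots\le u_s$, that ends with the colour or weight of $Y$ in $\rho$.
2. Every cover $\pi\lessdot\kappa$ with $\kappa\le\rho$ that merges $B_0$ with some $B_h$ has type at least $u_1$.

*Proof.* In $W_k(G)$, the multiset of types is prescribed by $\nu(Y)-\sum_j\nu(B_j)$, and it may be used in any order. The type of the cover in part 2 belongs to this multiset. Both claims follow.

In $P(G,c)$, a weakly increasing word consists of $q$ ones followed by $s-q$ twos. After the first $q$ merges the colour is $\pi(B_q)$. A later merge of type $2$ keeps this colour, and it is possible exactly when the incoming block has a different colour. Hence the word works if and only if $q$ is the largest index with $\pi(B_q)=\rho(Y)$. This proves part 1.

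If $u_1=2$, then $q=0$, so $B_0$ is the only $B_j$ of colour $\rho(Y)$. The condition $\kappa\le\rho$ forces $B_0\cup B_h$ to have this colour. That merge has type $2$, which proves part 2. ∎

### The labels

Give the edges of $G$ the lengths $1,2,4,\dots$ in any order. Distinct edge sets then have distinct total lengths. For adjacent blocks $A,B$ with $\min A<\min B$, let
$$\delta(A,B)=\text{the length of a shortest path in }G[A\cup B]\text{ from }\min A\text{ to a vertex of }B.$$
Label a cover of type $u$ that merges $A$ and $B$ by
$$(\min A,\ \delta(A,B),\ u).$$
Label each cover of a maximal element by the adjoined maximum $\hat1$ with $(1,\infty,1)$. Order the labels by
$$(i,\delta,u)\le(i',\delta',u')\iff i<i',\ \text{ or }\ i=i',\ \delta\le\delta',\ u\le u'.$$
Consecutive labels on a chain are never equal, because paths from $i$ with different endpoints have different lengths. So weakly and strictly increasing chains coincide.

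**Proposition 2.** This is an EL-labelling of $\widehat P(G,c)$ and of $W_k(G)\cup\{\hat1\}$.

*Proof.* First let $\pi<\rho\ne\hat1$.

*Distances.* Let $Y$ be a block of $\rho$ that is not a block of $\pi$, and put $i=\min Y$. For each block $B\subseteq Y$ of $\pi$, let $d(B)$ be the distance in $G[Y]$ from $i$ to $B$. These numbers are distinct. Number the blocks so that
$$0=d(B_0)<d(B_1)<\dots<d(B_s).$$
On a shortest path from $i$ to $B_j$, every vertex before the last is at distance less than $d(B_j)$ from $i$. It therefore lies in $B_0\cup\dots\cup B_{j-1}$. Hence each $B_0\cup\dots\cup B_j$ is connected. Moreover, whenever a block $A$ with $i\in A\subseteq Y$ is merged with $B_j$,
$$\delta(A,B_j)\ge d(B_j),\quad\text{with equality if }A\supseteq B_0\cup\dots\cup B_{j-1}.\tag{4}$$

*Uniqueness.* Consider an increasing maximal chain of $[\pi,\rho]$. Every merge inside $Y$ has first coordinate at least $i$, and the last one has first coordinate $i$. So all of them have first coordinate $i$. This means that the block containing $i$ absorbs the blocks $B_j$ one at a time. It also means that the different blocks $Y$ are built one after another, in order of their minima.

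Suppose that $B_1,\dots,B_{j-1}$ are absorbed first, followed by $B_h$ with $h>j$. By (4), that step has second coordinate at least $d(B_h)$. The later step absorbing $B_j$ has second coordinate exactly $d(B_j)<d(B_h)$. This is a contradiction. So the order of absorption is $B_1,\dots,B_s$, and Lemma 1(1) determines the types.

*Existence.* The chain just described exists by Lemma 1(1), and it is increasing by (4).

*Lexicographic minimality.* Let $Y$ be the first block built by this chain. The first label of the chain is $(i,d(B_1),u_1)$. Consider any other cover $\pi\lessdot\kappa$ with $\kappa\le\rho$. Either its first coordinate exceeds $i$, or it merges $B_0$ with some $B_h$.

In the second case its label $(i,\delta,u)$ satisfies $\delta\ge d(B_h)\ge d(B_1)$, and $u\ge u_1$ by Lemma 1(2). Equality in both coordinates would force $h=1$ and give the same cover. So the first label of the increasing chain is strictly smaller than every competing first label. Induction on the length of the interval shows that this chain is lexicographically first.

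*Intervals $[\pi,\hat1]$.* We may assume that $\pi$ has at least two blocks. An increasing chain ends with $(1,\infty,1)$, so all its labels have first coordinate $1$ and type $1$. The argument above, with $Y=V$, forces the order $B_1,\dots,B_s$. This chain exists and is increasing. By (4), its first label $(1,d(B_1),1)$ is strictly smaller than that of any other cover of $\pi$, and the same induction applies. ∎

This proves Theorem A.

### Proof of Theorem E

We may assume that $G$ is connected. A maximal chain of $W_k(G)$ consists of a maximal chain $\gamma$ of the bond lattice $W_1(G)$ and an arbitrary word $u_1\cdots u_{n-1}$ of types. Its top element $V^\nu$ satisfies $x^\nu=x_{u_1}\cdots x_{u_{n-1}}$. The first two coordinates $(i_j,\delta_j)$ of its labels depend only on $\gamma$.

Cut $\gamma$ into maximal runs of steps along which $i_j$ is constant and $\delta_j$ increases. Let $\lambda(\gamma)$ be the list of run lengths. The chain is ascent-free exactly when $i_1\ge\dots\ge i_{n-1}$ and the types strictly decrease within each run. Summing over the words gives
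$$(-1)^{n-1}M_G=\sum_{\gamma:\ i_1\ge\dots\ge i_{n-1}}e_{\lambda(\gamma)}.\qquad∎$$

For example, the $4$-cycle, which is not chordal, gives $-M_G=3e_1^3+6e_1e_2+e_3$.

Setting $x=(1,t,0,\dots)$ sends $e_1$ to $1+t$, $e_2$ to $t$, and all higher $e_j$ to $0$. So the $\gamma$-positivity of the signless Möbius polynomial, proved in [GW2] for chordal graphs, also holds for all graphs.

## 3. Characters and Betti numbers

From now on the graph is complete. As in [DO], we use cycle index series and Lagrange inversion. We need a version that allows the colours to be permuted.

### Generating series

Fix a permutation $\tau$ of $C$. In this section and the next, the generating series range over all finite sets and all colourings by $C$, not necessarily surjective.

For $j\ge1$, a *$j$-triple* is a coloured set $(V,c)$ with a permutation $\sigma$ of $V$ such that $c\sigma=\tau^jc$. Then $\sigma$ acts on $P(c)$: it sends a block $B$ of colour $b$ to the block $\sigma B$ of colour $\tau^jb$.

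An $r$-cycle of $\sigma$ has its colours in one $\tau$-orbit $O$, and $|O|$ divides $jr$. Give this cycle the weight $x_{O,jr}$, and let $x^\sigma$ be the product of the weights of all cycles. For a function $f$ of $j$-triples that is invariant under relabelling, define its *level-$j$ series*
$$Z_j(f)=\sum_{n\ge0}\frac1{n!}\sum_{(c,\sigma)\text{ on }\{1,\dots,n\}}f(c,\sigma)\,x^\sigma.$$
These are exponential generating functions, so the product and exponential formulas apply. We also use the following observation.

**Orbit rule.** Suppose that $\sigma$ cyclically permutes $h$ blocks, each carrying some structure. Distinguish one block $B$. The configuration is determined by the $jh$-triple $(B,c|_B,\sigma^h|_B)$, its $\sigma^h$-invariant structure, and the labels of the elements $\sigma^iv$ for $v\in B$ and $0<i<h$. The colours and structures on the other blocks are obtained by transport.

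If $|B|=b$, there are $(hb)!/b!$ ways to choose $B$ and these labels from a set of size $hb$. An $r$-cycle of $\sigma^h|_B$ and the corresponding $hr$-cycle of $\sigma$ have the same weight. Therefore *the level-$j$ series of such orbits with a distinguished block equals the level-$jh$ series of one block.* Forgetting the distinguished block divides the series by $h$.

### The functional equation

When $\tau^ja=a$, let $M_{a,j}$ be the level-$j$ series of $\mu_{P^\sigma}(\hat0,V^a)$. This function is taken to be $0$ if $a\notin c(V)$. Replacing $c$ by $\tau c$ shows that $M_{a,j}$ depends only on the orbit $O$ of $a$, so we also write $M_{O,j}$.

Let $\pi\in P^\sigma$. The interval $[\hat0,\pi]$ is the product of the intervals $[\hat0,B^{\pi(B)}]$ over the blocks $B$. Its fixed subposet has one factor $[\hat0,B^{\pi(B)}]^{\sigma^h}$ for each orbit of $h$ blocks. Its Möbius number is therefore a product over these orbits.

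For a $\tau^j$-stable set $D\subseteq C$, let $E_{j,D}(t)$ be the level-$j$ series of $\sum_\pi\mu_{P^\sigma}(\hat0,\pi)t^{|\pi|}$. Here the sum is over fixed $\pi$ all of whose blocks have colours in $D$. The orbit rule and the exponential formula give
$$E_{j,D}(t)=\exp\Big(\sum_{h\ge1}\frac{t^h}h\sum_{b\in D,\ \tau^{jh}b=b}M_{b,jh}\Big).\tag{5}$$
For $k$ divisible by $|O|$ and for $j\ge1$, define
$$1-z_{O,k}=\exp\Big(-\sum_{h\ge1}\frac{M_{O,kh}}h\Big),\qquad U_j=\prod_O\big(1-z_{O,\operatorname{lcm}(j,|O|)}\big)^{\gcd(j,|O|)}.\tag{6}$$

**Lemma 3.** Whenever $|O|$ divides $j$,
$$z_{O,j}=x_{O,j}\,U_j.\tag{7}$$
Moreover,
$$E_{1,C}(t)=\prod_{O,k}(1-z_{O,k})^{-g_{k/|O|}(t^{|O|})}.\tag{8}$$

*Proof.* Take $D=O$ and $t=1$ in (5), and put $L=\operatorname{lcm}(j,|O|)$. Only the values $h=h'L/j$ contribute, and $|O|j/L=\gcd(j,|O|)$. Hence
$$E_{j,O}(1)=(1-z_{O,L})^{-\gcd(j,|O|)}.$$
Multiplying over all orbits gives $E_{j,C}(1)=U_j^{-1}$.

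Now suppose that $|O|$ divides $j$, and let $a\in O$. Then $E_{j,\{a\}}(1)=(1-z_{O,j})^{-1}$, so
$$E_{j,C}(1)-E_{j,C\setminus\{a\}}(1)=z_{O,j}U_j^{-1}.$$
We have $\pi\le V^a$ exactly when some block of $\pi$ has colour $a$. So the left side is the series of $\sum_{\pi\le V^a}\mu_{P^\sigma}(\hat0,\pi)$, summed over fixed $\pi$. This sum is $1$ if $V$ is a single point of colour $a$, and $0$ otherwise. Its series is $x_{O,j}$, which proves (7).

For (8), put $\ell=|O|$ and use $\sum_{d\mid h}d\,g_d(s)=s^h$:
$$\log E_{1,O}(t)=\sum_h\frac{t^{\ell h}}hM_{O,\ell h}=\sum_dg_d(t^\ell)\sum_r\frac{M_{O,\ell dr}}r=-\sum_dg_d(t^\ell)\log(1-z_{O,\ell d}).$$
Summing over $O$ finishes the proof. ∎

### Extracting coefficients

**Lemma 4.** Suppose that $Z_1(f)=\prod_{O,k}(1-z_{O,k})^{-\gamma_{O,k}}$, with $\gamma_{O,k}\in\mathbb Q[t]$. Then the value of $f$ on a $1$-triple is the right side of (3), read as a polynomial in the quantities $\eta_{O,k}=N_{O,k}-\gamma_{O,k}$.

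*Proof.* A $1$-triple is determined up to isomorphism by the numbers $m_{O,k}$. A $k$-cycle with colours in $O$ has $k/|O|$ colour-preserving rotations. So the automorphism group of the triple has order
$$\prod_{O,k}m_{O,k}!\,(k/|O|)^{m_{O,k}}.\tag{9}$$
The value of $f$ is (9) times the coefficient of $x^m=\prod x_{O,k}^{m_{O,k}}$ in $Z_1(f)$.

Set $x_{O,k}=0$ whenever $m_{O,k}=0$. By (7), the corresponding $z_{O,k}$ vanish, and finitely many variables remain.

We apply Good's inversion formula [Ge]. It states that if $z_\alpha=x_\alpha\phi_\alpha(z)$ with $\phi_\alpha(0)=1$, then
$$[x^m]\Phi(z)=[z^m]\ \Phi(z)\prod_\alpha\phi_\alpha(z)^{m_\alpha}\,\det\Big(\delta_{\alpha\beta}-z_\beta\frac{\partial\log\phi_\alpha}{\partial z_\beta}\Big).$$
Here $\phi_{O,j}=U_j$.

Let $n_j$ be the number of $j$-cycles of $\sigma$. Under $\sigma^{|O|}$, a $j$-cycle splits into $\gcd(j,|O|)$ cycles of length $\operatorname{lcm}(j,|O|)/|O|$. Hence
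$$\prod_\alpha\phi_\alpha^{m_\alpha}=\prod_jU_j^{n_j}=\prod_{O,k}(1-z_{O,k})^{N_{O,k}}.$$

The series $U_j$ involves only variables $z_{O,k}$ with $j\mid k$. So the matrix is block triangular with respect to the second index. In its $k$-th diagonal block, the entry $(O',O)$ is
$$\delta_{O'O}+\frac{|O|\,z_{O,k}}{1-z_{O,k}}.$$
This block is the identity plus a matrix of rank one. The required coefficient is therefore
$$[z^m]\prod_{O,k}(1-z_{O,k})^{\eta_{O,k}}\prod_k\Big(1+\sum_O\frac{|O|\,z_{O,k}}{1-z_{O,k}}\Big).$$

In one variable, $[z^m](1-z)^\eta=(-1)^m(\eta)_m/m!$. Inserting a factor $z/(1-z)$ multiplies this coefficient by $-m/\eta$. Multiplying the result by (9) gives (3). ∎

**Proof of Theorem D.** Let $\tau$ be the permutation of $C$ induced by $\sigma$, and apply Lemma 4 to (8). ∎

**Proof of Theorem B.** For $\sigma=\mathrm{id}$, formula (3) reads
$$\chi_{\mathrm{id}}(t)=(-1)^n\Big(1-\frac n{n-t}\Big)\prod_b(n-t)_{m_b}=\frac{(-1)^{n-1}t}{n-t}\prod_b(n-t)_{m_b}.$$
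This is the first assertion.

For the interval $[\hat0,V^a]$, we subtract the contribution of the elements with no block of colour $a$. With $\tau=\mathrm{id}$, their series is $E_{1,C\setminus\{a\}}(t)$. This is (8) with the factors for $O=\{a\}$ omitted. By Lemma 4, their contribution is
$$(-1)^n\Big(1-\frac{m_a}n-\frac{n-m_a}{n-t}\Big)(n)_{m_a}\prod_{b\ne a}(n-t)_{m_b}=\frac{(-1)^{n-1}t}{n-t}\,(n-1)_{m_a}\prod_{b\ne a}(n-t)_{m_b}.$$
This proves the second assertion.

By (2), the ranks of $H$ and $H_a$ are $(-1)^{n-1}$ times the values at $t=0$ of the two polynomials in the theorem. For $H_a$, use $(n)_m-(n-1)_m=\frac mn(n)_m$. The rank of $\widehat H$ is $(-1)^{n-1}\chi_{\mathrm{id}}(1)$. ∎

## 4. The homology modules

### Proof of Theorem C(1)

We use the fixed-point method familiar from subgroup complexes [Q]. We may assume $\mathfrak S_c\ne1$. Let $\Delta$ be the order complex of $P\setminus\{\hat0\}$. A permutation that stabilises a chain fixes each of its elements.

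*For every nontrivial subgroup $Q\le\mathfrak S_c$, the fixed complex $\Delta^Q$ is contractible.* The orbits of $Q$ on $V$ are monochromatic, so they define a $Q$-fixed element $\omega\ne\hat0$ of $P$.

Let $\pi\neq\hat0$ be $Q$-fixed. Blocks of $\pi$ in the same $Q$-orbit have the same colour. Merge each orbit of blocks into one block of that colour, and call the result $f(\pi)$. Then $f(\pi)$ is $Q$-fixed and $\pi\le f(\pi)$. Each block of $f(\pi)$ is a union of $Q$-orbits and contains a vertex of its own colour. Hence $\omega\le f(\pi)$.

The map $f$ preserves order. Indeed, let $\pi\le\rho$, and let $Y$ be a block of $\rho$. It contains a block $B$ of $\pi$ of the same colour. Then the block $QY$ of $f(\rho)$ is a union of blocks of $f(\pi)$, and one of them, $QB$, has its colour.

Comparable order-preserving maps are homotopic. So the inequalities $\pi\le f(\pi)\ge\omega$ contract $\Delta^Q$, as claimed.

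Now let $\Sigma=\bigcup_{1\ne\sigma\in\mathfrak S_c}\Delta^\sigma$. Every intersection of members of this cover is some $\Delta^Q$ with $Q\ne1$. By the nerve lemma, $\Sigma$ is contractible.

The group acts freely on the simplices outside $\Sigma$. Hence the relative chain groups $C_i=C_i(\Delta,\Sigma)$ are free $\mathbb Z[\mathfrak S_c]$-modules, and they compute $\widetilde H_*(\Delta)$. By Theorem A, the sequence
$$0\to\widehat H\to C_{n-2}\to\dots\to C_0\to0$$
is exact. Splitting it successively from the right shows that $\widehat H$ is stably free.

We finish with the Jacobinski cancellation theorem [CR, §51]. It implies that, for a finite group $S$, every finitely generated stably free $\mathbb Z[S]$-module is free, provided no simple factor of $\mathbb Q[S]$ is a totally definite quaternion algebra. This applies because $\mathbb Q[\mathfrak S_c]$ is a product of matrix algebras over $\mathbb Q$. The rank of the free module is $\operatorname{rk}\widehat H/\prod_am_a!$, which Theorem B evaluates. ∎

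### Proof of Theorem C(2)

We compare characters. Fix $\sigma\in\Gamma_a$ and let $\tau$ be the induced permutation of $C$, so that $\tau a=a$. Put
$$L_k=-M_{a,k}(-x),\qquad T_{O,k}=-z_{O,k}(-x),$$
where $-x$ means that every variable is negated. We have $\operatorname{sgn}\sigma=(-1)^{n-\operatorname{cyc}\sigma}$. So by (2), the coefficient of $x^\sigma$ in $L_1$, multiplied by (9), is the trace of $\sigma$ on $H_a\otimes\operatorname{sgn}$.

Equations (6) and (7) become
$$\log(1+T_{\{a\},k})=\sum_{h\ge1}\frac{L_{kh}}h,\tag{10}$$
$$T_{O,j}=x_{O,j}\prod_{O'}\big(1+T_{O',\operatorname{lcm}(j,|O'|)}\big)^{\gcd(j,|O'|)}.\tag{11}$$
The system (11) has a unique solution, by induction on the degree.

We claim that $T_{O,j}$ is the level-$j$ series of invariant rainbow trees whose root has a prescribed colour in $O$. It suffices to show that these series satisfy (11).

The root is a fixed point and contributes $x_{O,j}$. The colours of its children form a union of cycles of $\tau^j$. An orbit $O'$ contains $\gcd(j,|O'|)$ such cycles, each of length $h=\operatorname{lcm}(j,|O'|)/j$. If one of these cycles is used, the corresponding subtrees form a single orbit of length $h$. A fixed choice of colour in the cycle distinguishes one of the subtrees. By the orbit rule, they contribute the tree series at level $jh$. This gives (11) and proves the claim.

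Let $R_k$ be the level-$k$ series of invariant rainbow trees whose root has colour $a$ and has no child of colour $a$. Omitting the factor $O'=\{a\}$ from (11) gives
$$R_k=\frac{T_{\{a\},k}}{1+T_{\{a\},k}},\qquad\text{so}\qquad 1+T_{\{a\},k}=\frac1{1-R_k}.$$
Möbius inversion of (10) now yields
$$L_1=-\sum_{d\ge1}\frac{\mu_{\mathbb N}(d)}d\log(1-R_d).\tag{12}$$

The trace of $\sigma$ on $\bigoplus_F\operatorname{Lie}(\text{roots of }F)$ is a sum over the invariant forests $F$. Each contributes the Lie character at the induced permutation of its roots. By the orbit rule, the forests with $r_h$ orbits of $h$ trees, for each $h$, have series
$$\prod_h\frac{(R_h/h)^{r_h}}{r_h!}.$$
So the level-one series of this trace is the cycle index of $\operatorname{Lie}$ evaluated at $p_h=R_h$. That cycle index is
$$-\sum_{d\ge1}\frac{\mu_{\mathbb N}(d)}d\log(1-p_d)$$
by [R, Ch. 8]. The result is (12). The two rational representations have the same character, so they are isomorphic. ∎

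### Proof of Theorem C(3)

Let $\sigma\in\mathfrak S_c$ have $n_k$ cycles of length $k$. Every orbit of colours is a singleton. Hence, when $n_k>0$, the $k$-th factor of (3) is
$$\frac{-g_k(t)}{n_k-g_k(t)}\prod_ak^{m_{a,k}}\big(n_k-g_k(t)\big)_{m_{a,k}}.$$
Since $g_k(t)=\mu_{\mathbb N}(k)t/k+O(t^2)$, each such factor is divisible by $t$. So the trace of $\sigma$ on $H\otimes\operatorname{sgn}$ vanishes unless all cycles of $\sigma$ have a common length $d$. In that case it equals
$$\frac{\mu_{\mathbb N}(d)}n\prod_ad^{m_a/d}\,(n/d)_{m_a/d}.\tag{13}$$

The trace of $\sigma$ on the $\zeta$-isotypic part of $\mathbb C[X]$ is
$$\frac1n\sum_{s\in\mathbb Z/n}\zeta(s)^{-1}\,\#\{f\in X:\ f\circ\sigma=f+s\}.$$
Let $s$ have order $d$. If $f\circ\sigma=f+s$, injectivity on the colour classes forces every cycle of $\sigma$ to have length $d$. The $m_a/d$ cycles of colour $a$ must then map to distinct cosets of $\langle s\rangle$, and each can map onto its coset in $d$ ways. So the number of such $f$ is the product in (13).

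Finally, the sum of $\zeta(s)^{-1}$ over the elements $s$ of order $d$ is $\mu_{\mathbb N}(d)$. The two characters agree. ∎
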